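\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Small eigenvalues and orbit spaces]{Remark About Small Eigenvalues
of the $p$-Form Laplacian in a Collapse to an Orbit Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott's lower bound for the number of small eigenvalues in a collapse along a
compact group action is false as stated; it fails for $3$-forms on $S^6$.
We give a short proof that it holds for every action once the cohomology of
the orbit space is replaced by its $L^2$-cohomology, and we recover the
original bound in several cases.
\end{abstract}
\maketitle

\section{Introduction}

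When a closed manifold collapses, positive eigenvalues of its $p$-form
Laplacian can tend to zero. Under two-sided curvature bounds this was found by
Colbois and Courtois \cite{CC90} and studied further in \cite{CC00,L02}. Under
a lower curvature bound alone, Takahashi \cite{T} gave examples on
even-dimensional spheres, and Lott \cite{L04} treated the following general
construction.

Let a compact Lie group $G$, carrying a left-invariant metric, act by
isometries on a closed connected Riemannian manifold $(M,g)$. Put
$X=G\backslash M$. Write $\epsilon G$ for $G$ with lengths scaled by
$\epsilon>0$. Let $M_\epsilon=(M,g_\epsilon)$ be the Riemannian quotient of
$\epsilon G\times M$ by the diagonal action, identified with $M$ through
$(\gamma,m)\mapsto\gamma^{-1}m$. For connected $G$, the manifolds $M_\epsilon$
converge to $X$ as $\epsilon\to0$; see \cite{C73,Y}. Let
$\lambda_{p,1}(\epsilon)\le\lambda_{p,2}(\epsilon)\le\cdots$ be the eigenvalues
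of the Laplacian of $M_\epsilon$ on exact $p$-forms, and put
\[
K^p=\Ker\bigl(\HH^p(X;\R)\to\HH^p(M;\R)\bigr).
\]
The main theorem of \cite{L04} is the assertion
\begin{equation}\tag{L}\label{L}
\lim_{\epsilon\to0}\lambda_{p,j}(\epsilon)=0\qquad\text{for } j=\dim K^p .
\end{equation}

Our aim was a simpler proof of \eqref{L}. There can be no proof at full
strength, because \eqref{L} is false. It fails in the example that is used to
illustrate it in \cite{L04}.

\begin{theorem}\label{T1}
Let $n\ge3$, and let $G=U(1)$ act on the unit sphere
$S^{2n}\subset\C^n\oplus\R$ by scalar multiplication on $\C^n$. If $p$ is odd
and $p\le n$, then $\lambda_{p,1}(\epsilon)\ge 8/\pi^2$ for all $\epsilon>0$.
\end{theorem}

Here $X$ is the suspension of $\C P^{n-1}$, so $\dim K^p=1$ for
$p=3,5,\dots,2n-1$. Thus $n=p=3$ already contradicts \eqref{L}. We know of no
earlier mention of this failure.

To correct the statement, let $v(m)$ be the volume of the orbit through $m$.
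Call a form \emph{horizontal} if its contraction with every vector tangent to
an orbit is zero. Let $\mathcal H$ be the Hilbert space of almost everywhere
horizontal forms $\omega$ on $M$ with $\int_M|\omega|^2v^{-1}\dvol<\infty$.
Its $G$-invariant elements are exactly the pullbacks of the $L^2$-forms on the
manifold $X^{reg}$ of principal orbits. Put
\[
\Omega^*_{(2)}=\{\omega\in\mathcal H^G: d\omega\in\mathcal H^G\},
\]
with $d$ taken in the sense of distributions on $M$. We write $\HH^*_{(2)}(X)$
for the cohomology of this complex. It is the usual $L^2$-cohomology of
$X^{reg}$ (Remark 3), although we do not need that fact. Since $v$ is bounded,
$\mathcal H\subset L^2(M)$, and so there is a natural map
$\HH^*_{(2)}(X)\to\HH^*(M;\R)$.

\begin{theorem}\label{T2}
For any $G$, $M$ and $p$, if
$1\le j\le\dim\Ker\bigl(\HH^p_{(2)}(X)\to\HH^p(M;\R)\bigr)$, then
$\lim_{\epsilon\to0}\lambda_{p,j}(\epsilon)=0$.
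\end{theorem}

For ordinary cohomology this has the following consequence.

\begin{theorem}\label{T3}
There is a natural map $\iota:\HH^p(X;\R)\to\HH^p_{(2)}(X)$, and
$\lambda_{p,j}(\epsilon)\to0$ for $1\le j\le\dim\iota(K^p)$. The map $\iota$
is injective, and hence \eqref{L} holds, in each of the following cases:
\begin{enumerate}
\item[(a)] $p\le2$;
\item[(b)] all orbits have the same dimension;
\item[(c)] all but finitely many orbits have maximal dimension, and
$2p\ge\dim X+2$.
\end{enumerate}
\end{theorem}

The case $n=p=3$ of Theorem \ref{T1} has $2p=\dim X+1$. Hence the inequalities
in (a) and (c) cannot be relaxed.

The three theorems are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}. The
proof of Theorem \ref{T2} keeps Lott's idea of taking a weak limit of
primitives, which builds on \cite{D}. The simplification is that the
normalized $L^2$-norms of $M_\epsilon$ increase as $\epsilon$ decreases, and
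their limit is finite exactly on $\mathcal H$. Monotone limits of quadratic
forms are a classical tool \cite{Si}. Section \ref{S5} locates the error in
\cite{L04} and compares the two arguments.

\section{Proof of Theorem \ref{T1}}\label{S2}

We begin with a formula valid for any action, which is the dual form of
Cheeger's description of $g_\epsilon$ \cite{C73}. Let $\mathfrak X_a$ be the
vector fields on $M$ given by an orthonormal basis of the Lie algebra
$\mathfrak g$. The Riemannian submersion $\epsilon G\times M\to M_\epsilon$
has differential $(\mathfrak x,u)\mapsto u-\mathfrak X_m$ at $(e,m)$, and
pullback by it preserves the lengths of covectors. Therefore
\begin{equation}\label{cometric}
|\xi|^2_{g_\epsilon}=|\xi|_g^2+\epsilon^{-2}\sum_a\xi(\mathfrak X_a)^2,
\qquad \xi\in T^*M .
\end{equation}
In particular, $g_\epsilon\le g$ on tangent vectors.

Now let $M=S^{2n}$. After rescaling $\epsilon$, we may assume that $U(1)$ has
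length $2\pi$. In this section $\|\cdot\|$ is the $L^2$-norm of $M_\epsilon$.
Let $E$ be the space of exact $p$-eigenforms with eigenvalue
$\lambda=\lambda_{p,1}(\epsilon)$. Suppose that $\eta\in E\otimes\C$ and that
$\eta=d\theta$ distributionally, with $\theta\in L^2$. Then
$\|\eta\|^2=\langle\theta,d^*\eta\rangle\le\sqrt\lambda\,\|\theta\|\,\|\eta\|$,
so
\begin{equation}\label{prim}
\|\eta\|^2\le\lambda\,\|\theta\|^2 .
\end{equation}
As $8/\pi^2<1$, we may assume that $\lambda<1$.

\begin{lemma}\label{inv}
Every element of $E$ is $U(n)$-invariant.
\end{lemma}

\begin{proof}
(For circle bundles, a statement of this kind is used in \cite{CC00}.) The
group $U(n)$ preserves $g$ and commutes with $G$. Hence it preserves
$g_\epsilon$ and acts on $E$. Let $Y$ generate the rotation of one complex
coordinate, with period $2\pi$. Then $|Y|_{g_\epsilon}\le|Y|_g\le1$. The space
$E\otimes\C$ has a basis of forms $\eta$ with
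$\mathcal L_Y\eta=\sqrt{-1}\,\nu\eta$, $\nu\in\mathbb Z$. If $\nu\ne0$, then
Cartan's formula gives the primitive $\theta=i_Y\eta/(\sqrt{-1}\,\nu)$ of
$\eta$. It satisfies $\|\theta\|\le\|\eta\|$, contrary to \eqref{prim}. So the
diagonal torus acts trivially on $E$. Its conjugates cover $U(n)$.
\end{proof}

Remove the two poles and write the rest of the sphere as
$(0,\pi)\times S^{2n-1}$. Let $\alpha$ be the connection form of the Hopf
fibration and put $\kappa=d\alpha$. This is a nonzero multiple of the pullback
of the K\"ahler form of $\C P^{n-1}$. By \eqref{cometric},
\[
g_\epsilon=dt^2+\sin^2t\;g_{\C P^{n-1}}+h(t)^2\alpha^2,\qquad
h(t)=\bigl((\sin t)^{-2}+\epsilon^{-2}\bigr)^{-1/2}.
\]

Write $p=2l+1$ and take $0\ne\eta\in E$. The stabilizer $U(n-1)$ of a point
fixes $dt$ and $\alpha$, and acts in the standard way on their common kernel
$\C^{n-1}$. The $U(n-1)$-invariant alternating forms on $\C^{n-1}$ are the
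polynomials in the K\"ahler form. Thus Lemma \ref{inv} gives
\[
\eta=\bigl(f(t)\,dt+b(t)\,\alpha\bigr)\wedge\kappa^l .
\]
We have $0=d\eta=b'\,dt\wedge\alpha\wedge\kappa^l+b\,\kappa^{l+1}$, and
$\kappa^{l+1}\neq0$ because $l+1\le(n+1)/2\le n-1$. Hence $b=0$. Put
\[
F(t)=\int_{\pi/2}^tf(s)\,ds,\qquad\theta=F(t)\,\kappa^l .
\]
Then $d\theta=\eta$ away from the poles. The pointwise norm of $\kappa^l$ is a
positive constant times $(\sin t)^{-2l}$. Since $\eta$ is bounded, so are $f$
and $F$. At distance $\delta$ from a pole we therefore have
$|\theta|=O(\delta^{-2l})$, while the distance sphere has area
$O(\delta^{2n-1})$. As $2l\le n-1$, the form $\theta$ is in $L^2$, and the
boundary terms in Stokes' formula tend to zero with $\delta$. So $d\theta=\eta$
distributionally on $S^{2n}$.

With the same constant $c>0$ in both formulas,
\[
\|\eta\|^2=c\int_0^\pi f^2w\,dt,\qquad
\|\theta\|^2=c\int_0^\pi F^2w\,dt,
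\]
where
\[
w(t)=h(t)(\sin t)^{2n-2-4l}=h(t)(\sin t)^{2(n-p)} .
\]
Because $p\le n$, the weight $w$ is an increasing function of $\sin t$. For
$t<\pi/2$, the Cauchy--Schwarz inequality then gives
\[
F(t)^2w(t)\le\Bigl(\frac\pi2-t\Bigr)\int_t^{\pi/2}f(s)^2w(t)\,ds
\le\Bigl(\frac\pi2-t\Bigr)\int_0^{\pi/2}f(s)^2w(s)\,ds .
\]
Integrate over $(0,\pi/2)$, and argue symmetrically on $(\pi/2,\pi)$. The
result is $\|\theta\|^2\le\frac{\pi^2}{8}\|\eta\|^2$. By \eqref{prim},
$\lambda\ge8/\pi^2$. \qed

\section{Proof of Theorem \ref{T2}}\label{S3}

We return to a general action. Let $k$ be the dimension of the principal
orbits, whose union has full measure. Put
\[
\|\omega\|_\epsilon^2=\epsilon^{-k}\int_M|\omega|^2_{g_\epsilon}
\dvol_{g_\epsilon}.
\]
For each $\epsilon>0$ this norm is equivalent to that of $L^2(M,g)$.

\begin{lemma}\label{mono}
As $\epsilon$ decreases to $0$, the number $\|\omega\|_\epsilon$ increases to a
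limit $\|\omega\|_0\in[0,\infty]$. The limit is finite if and only if
$\omega\in\mathcal H$.
\end{lemma}

\begin{proof}
At a point of a principal orbit, choose a $g$-orthonormal frame in which
$\sum_a\xi(\mathfrak X_a)^2=\sum_is_i^2\xi_i^2$, with $s_i>0$ for $i\le k$ and
$s_i=0$ for $i>k$. The first $k$ vectors span the tangent space of the orbit.
By \eqref{cometric}, the integrand of $\|\omega\|_\epsilon^2$ with respect to
$\dvol_g$ is
\[
\prod_{i\le k}(\epsilon^2+s_i^2)^{-1/2}\;
\sum_I\omega_I^2\prod_{i\in I}(1+\epsilon^{-2}s_i^2).
\]
This increases to $|\omega|^2/(s_1\cdots s_k)$ if $\omega$ is horizontal at
the point, and to $\infty$ otherwise.

If the inner product on $\mathfrak g$ is $\mathrm{Ad}$-invariant, then
$s_1\cdots s_k$ is the Jacobian of $G/G_m\to G\cdot m$, so it is a constant
multiple of $v(m)$. Another inner product changes it by a factor lying between
two positive constants. The monotone convergence theorem now gives the lemma.
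\end{proof}

Choose a $j$-dimensional space $V$ of closed forms in $\Omega^p_{(2)}$ that
maps injectively into $\Ker(\HH^p_{(2)}(X)\to\HH^p(M;\R))$. Suppose that
$\lambda_{p,j}(\epsilon_r)\ge C^{-2}>0$ along a sequence $\epsilon_r\to0$.

Pick $\eta_r\in V$ with $\|\eta_r\|_0=1$ that is orthogonal, on
$M_{\epsilon_r}$, to the first $j-1$ exact eigenforms. It is exact on $M$, so
it has an expansion in the remaining exact eigenforms. Hence the form
$\theta_r=d^*\Delta^{-1}\eta_r$, computed on $M_{\epsilon_r}$, satisfies
\[
d\theta_r=\eta_r,\qquad
\|\theta_r\|_{\epsilon_r}\le C\|\eta_r\|_{\epsilon_r}\le C .
\]
By Lemma \ref{mono}, for each fixed $\delta>0$ we have
$\|\theta_r\|_\delta\le C$ once $\epsilon_r\le\delta$. Pass to a subsequence
along which $\theta_r\to\theta$ weakly in $L^2(M)$ and $\eta_r\to\eta\neq0$ in
$V$. Then $d\theta=\eta$. Norms are weakly lower semicontinuous, so
$\|\theta\|_\delta\le C$ for every $\delta>0$. Lemma \ref{mono} gives
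$\theta\in\mathcal H$.

The group $G$ acts isometrically on $\mathcal H$ and fixes $\eta$. So the
average of $\theta$ over $G$ is a primitive of $\eta$ in $\Omega^{p-1}_{(2)}$.
This contradicts the choice of $V$. \qed

\section{Proof of Theorem \ref{T3}}\label{S4}

A form is \emph{basic} if it is invariant and horizontal. We use two standard
de Rham theorems. First, the smooth basic forms over an open set $U\subset X$
compute $\HH^*(U;\R)$, compatibly with restriction and with pullback to $M$
\cite{K,V}. Second, on an orbifold, the inclusion of the smooth forms into the
complex of forms with $\omega,d\omega\in L^2_{loc}$ is an isomorphism on
cohomology, with arbitrary or with compact supports. (Both complexes are fine
resolutions of the constant sheaf.) The second theorem applies to the open set
$X_0\subset X$ of orbits of maximal dimension, which is an orbifold by the
slice theorem.

Fix a point of a principal orbit. The normal exponential map there, followed
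by the projection to $X$, is a Lipschitz map from a ball in $\R^{\dim X}$ onto
$X$. Hence $\int_Mv^{-1}\dvol=\mathrm{vol}(X^{reg})$ is finite, and the smooth
basic forms lie in $\Omega^*_{(2)}$. This inclusion defines $\iota$. The space
$\iota(K^p)$ maps to zero in $\HH^p(M;\R)$, so Theorem \ref{T2} gives the first
assertion.

For injectivity we may take $p\ge1$. Let $\eta$ be a smooth basic form with
$\eta=d\theta$ and $\theta\in\Omega^{p-1}_{(2)}$. We must find a smooth basic
primitive of $\eta$.

\smallskip
(a) Take the Hodge decomposition $\theta=du+\theta'$ on $(M,g)$, where
$d^*\theta'=0$ and $u$ is a function of mean zero ($u=0$ if $p=1$). By
uniqueness $u$ is invariant, so $du$ and $\theta'$ are basic. Since
$(d+d^*)\theta'=\eta$, the form $\theta'$ is smooth.

\smallskip
(b) Here $X=X_0$, and the second de Rham theorem applies.

\smallskip
(c) We use Cheeger's computation on cones \cite{C80}. Put $N=\dim X$. By the
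slice theorem, each point of $X-X_0$ has a punctured neighborhood
$(0,t_0)\times Z$, where $Z$ is a compact orbifold and the metric is uniformly
equivalent to $dt^2+t^2g_Z$. The full cones are contractible. After subtracting
a smooth basic form from $\theta$ and its differential from $\eta$, and
decreasing $t_0$, we may therefore assume that $\eta$ vanishes on them.

On each punctured cone $\theta$ is now closed. So $\theta=\zeta+d\beta$, with
$\zeta$ a harmonic form on $Z$ and $\beta\in L^2_{loc}$. In the cone metric,
$\phi(t)\zeta$ is coclosed for every $\phi\in C_c^\infty(0,t_0)$, and hence is
orthogonal to $d\beta$. It follows that
\[
\infty>\int|\theta|^2\ge\int|\zeta|^2
=\|\zeta\|^2_{L^2(Z)}\int_0^{t_0}t^{N-1-2(p-1)}\,dt .
\]
The exponent is at most $-1$, so $\zeta=0$. On each cone subtract
$d(\chi\beta)$ from $\theta$, where $\chi$ is a cutoff function equal to $1$
near the vertex. This gives a primitive of $\eta$ with compact support in
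$X_0$. By the second de Rham theorem there is also a smooth one with compact
support in $X_0$. Its pullback is a smooth basic form on $M$. \qed

\medskip
\noindent{\bf Example.} Take the action of Theorem \ref{T1}. By Theorem
\ref{T3}(c), $\lambda_{p,1}(\epsilon)\to0$ for odd $p$ with $n<p<2n$. Hodge
duality gives $\lambda_{p,1}=\lambda_{2n+1-p,1}$. Together with Theorem
\ref{T1}, this settles every degree $1\le p\le2n$:
\[
\lambda_{p,1}(\epsilon)\to0\quad\Longleftrightarrow\quad
\text{$p$ is even and $p\le n$, or $p$ is odd and $p>n$.}
\]
In the other degrees $\lambda_{p,1}(\epsilon)\ge8/\pi^2$. On $S^6$, the whole
spectrum on $3$-forms lies in $[8/\pi^2,\infty)$. So \eqref{L} cannot be saved
by counting coexact eigenforms as well.

\section{Remarks}\label{S5}

\noindent
1. The error in \cite{L04} is in its Lemma 1. That lemma identifies
$\HH^*(X;\R)$ with the cohomology of the complex $\Omega^*_{basic,max}(M)$ of
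basic forms with $\omega,d\omega\in L^2(M)$. On $S^{2n}$ with $n\ge3$, the
estimates of Section \ref{S2} show that $\kappa$ is a closed element of this
complex. It is not exact there, since it is nonzero in $\HH^2(X^{reg};\R)$.
Yet $\HH^2(X;\R)=0$. Likewise, if $u(t)$ is smooth, equal to $0$ near $t=0$ and
to $1$ near $t=\pi$, then the generator $du\wedge\kappa$ of $\HH^3(X;\R)$ has
the primitive $u\kappa$ in this complex. The radial proof of the Poincar\'e
lemma breaks down because $\kappa$ is unchanged by dilations about a pole.

\medskip\noindent
2. Without that lemma, the argument of \cite{L04} counts the image of $K^p$ in
the cohomology of $\Omega^*_{basic,max}(M)$. Since
$\Omega^*_{(2)}\subset\Omega^*_{basic,max}(M)$, this image has dimension at
most $\dim\iota(K^p)$. Thus Theorem \ref{T2} contains what that argument
proves. It can give more: in the Example, $\kappa$ is a nonzero class in the
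kernel of Theorem \ref{T2}, although $K^2=0$.

The proof of Theorem \ref{T2} consists of formula \eqref{cometric} and Section
\ref{S3}. It needs no description of the basic complex of $G\times M$ and no
de Rham theorem for $X$. Monotonicity replaces the separate estimates for the
primitives and for their contractions. Averaging is done only in the limit,
which matters because $g_\epsilon$ need not be $G$-invariant when the metric
on $G$ is merely left-invariant.

\medskip\noindent
3. In the usual $L^2$-complex of $X^{reg}$, an equation $d\omega=\eta$ between
elements of $\mathcal H^G$ is required only on the union of the principal
orbits. It then holds on all of $M$. Indeed, near an orbit-type stratum of
codimension one in $M$, the normal reflection preserves each orbit and hence
$\omega$, so the boundary terms from the two sides cancel. The other
nonprincipal strata have codimension at least two, so they form a compact set
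of zero capacity. There are thus cutoff functions $\chi_i$, equal to $1$ near
this set, that tend to $0$ in $W^{1,2}$. Then $(1-\chi_i)\omega\to\omega$ and
$d((1-\chi_i)\omega)\to\eta$ in $L^1$. For the relation of $\HH^*_{(2)}(X)$ to
intersection cohomology, see \cite{C80,Sj}.

\end{document}
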